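\documentclass[a4paper,10pt]{article}
\usepackage[margin=0.9in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\eps}{\varepsilon}
\newcommand{\lam}{\lambda}
\newcommand{\G}{\mathcal G}
\newcommand{\F}{\mathcal F}
\newcommand{\T}{\mathcal T}
\newcommand{\ta}{\tilde\alpha}
\newcommand{\tb}{\tilde\beta}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\csch}{csch}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{Stable Asymmetric Equilibria with Any Number of Spikes\\
for the Gierer-Meinhardt Model with a Quadratic Precursor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kolokolnikov, Paquin-Lefebvre and Ward found, by formal asymptotics and
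numerical computation, that the 1-D Gierer-Meinhardt (GM) model with
activator decay rate $1+bx^2$ has stable asymmetric two-spike equilibria.
We prove that the same model has stable asymmetric equilibria with any
number $N\geq2$ of spikes, and we count them. For large $b$, a long domain,
a fast inhibitor and $N\leq c_*\log b$, exactly $N$ of the $N$-spike
steady-states are linearly stable, and at most one of these is symmetric.
For $N>C_*\log b$ none is stable. We also give a necessary and sufficient
stability condition for the vector-valued nonlocal eigenvalue problem (NLEP)
of this model. For any precursor, any $N$ and an explicit range of the
reaction-time constant, its unstable eigenvalues are real and are counted by
the negative eigenvalues of a symmetric tridiagonal matrix.
\end{abstract}

\section{Introduction}\label{sec:intro}

We determine the linearly stable multi-spike steady-states of the 1-D GM
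model when the activator decays at a rate given by a steep quadratic
precursor. Each of them consists of one tall spike at the bottom of the well
together with chains of much smaller spikes on either side. The lengths of
the two chains can be chosen independently, so that most of the stable
patterns are asymmetric although the precursor is even.

Precursors were already part of the original model \cite{gm}. Without one,
symmetric spike patterns can be stable \cite{iww}, whereas the asymmetric
patterns constructed in \cite{ww} were found to be unstable. With a
precursor, Wei and Winter \cite{wwp} constructed $N$-spike solutions under
nondegeneracy hypotheses and formulated matrix conditions for their
stability. When the inhibitor diffusivity is also small, they obtained stable
clusters that shrink to a minimum of the precursor \cite{wwc}. A formal
large-$N$ theory of the spike density and its instability thresholds is given
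in \cite{kx}. Asymmetric two-spike patterns can also be stabilized by a
boundary flux \cite{gw}.

The closest work is that of Kolokolnikov, Paquin-Lefebvre and Ward
\cite{kpw}. They derived a differential algebraic (DAE) system for the spikes
and computed a branch of stable asymmetric two-spike equilibria. On the
infinite line they observed that this branch is stable at larger $b$, with
one spike much smaller than the other. That observation suggested the regime
studied here. They also pointed out that the NLEP of an asymmetric pattern
does not split into scalar problems. The scalar theory, which goes back to
\cite{wei} and was recently completed in 1-D in \cite{ckw}, therefore does
not apply. They determined the stability threshold numerically for two spikes
and left an analytical criterion as an open problem.

The model of \cite{kpw}, posed on $|x|<L$ with $a_x=h_x=0$ at $x=\pm L$, is
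\begin{equation}\label{gm}
 a_t=\eps^2a_{xx}-\mu(x)a+\frac{a^2}{h}\,,\qquad
 \tau h_t=h_{xx}-h+\eps^{-1}a^2\,,
\end{equation}
where $\mu>0$ is smooth. Let $w(y)=\frac32\sech^2(y/2)$, so that
$w''-w+w^2=0$. Given $-L<x_1<\dots<x_N<L$ and heights $H_j>0$, put
$\mu_j=\mu(x_j)$. By \emph{$N$-spike steady-states with limit
$(\bm x,\bm H)$} we mean positive steady-states, defined for a sequence
$\eps\to0$, such that
\begin{equation}\label{conc}
 \Big\|a-\sum_j\mu_jH_j\,w\big(\sqrt{\mu_j}\,(y-x_j^\eps/\eps)\big)
 \Big\|_{H^2}\to0\qquad\text{for some }x_j^\eps\to x_j\,.
\end{equation}
Norms are taken in the variable $y=x/\eps$. A steady-state is \emph{stable}
if all eigenvalues of the linearization have negative real part, and
\emph{unstable} if one has positive real part. Our main result is the
following.

\begin{theorem}\label{main}
There are absolute constants $b_*,c_*,C_*>0$ with the following property. Fix
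\[
 \mu(x)=1+bx^2\,,\qquad b\geq b_*\,,\qquad 3\log b\leq L<\infty\,,\qquad
 0\leq\tau\leq\frac{1}{8b\log^2b}\,.
\]
\begin{enumerate}
\item[(i)] Let $0\leq m,k\leq c_*\log b$ be integers, not both zero. For all
small $\eps$, \eqref{gm} has a stable steady-state with one spike in
$|x|<1/b$, with $m$ spikes to its left and $k$ spikes to its right. It is even
in $x$ if and only if $m=k$.
\item[(ii)] Let $2\leq N\leq c_*\log b$. For small $\eps$, any $N$-spike
steady-states either are unstable or coincide with one of the $N$ solutions
in (i) that have $m+k=N-1$. Thus there are exactly $N$ stable $N$-spike
steady-states, and $2\lfloor N/2\rfloor$ of them are asymmetric.
\item[(iii)] If $N>C_*\log b$, all $N$-spike steady-states are unstable for
small $\eps$.
\end{enumerate}
\end{theorem}

Part (iii) shows that the range of $N$ in (ii) is optimal up to a constant
factor. No step of the proof relies on numerical computation.

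In \S\ref{sec:dae} we rewrite the DAE system and derive an identity for its
eigenvalues. In \S\ref{sec:eq} we classify its equilibria for the quadratic
precursor. In \S\ref{sec:nlep} we analyze the vector-valued NLEP for a
general precursor. In \S\ref{sec:pde} we transfer these results to \eqref{gm}
and prove Theorem~\ref{main}. Remaining questions are listed in
\S\ref{sec:disc}.

\section{The DAE System and its Small Eigenvalues}\label{sec:dae}

Let $G(x;x')$ be the Neumann Green's function of $1-\partial_x^2$ on $|x|<L$,
and define
\[
 h_{\rm out}(x)=6\sum_i\mu_i^{3/2}H_i^2\,G(x;x_i)\,,\qquad
 q=\frac{5\mu'}{4\mu}\,,\qquad q_j=q(x_j)\,,\qquad
 \theta_j=3\mu_j^{3/2}H_j\,.
\]
On the time-scale $T=\eps^2t$, the DAE system of \cite{kpw} is
\begin{equation}\label{dae}
 \frac{dx_j}{dT}=V_j\equiv-2q_j-\frac{2\langle h_{\rm out}'\rangle_j}{H_j}\,,
 \qquad h_{\rm out}(x_j)=H_j\,,
\end{equation}
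where $\langle\cdot\rangle_j$ is the mean of the one-sided limits at $x_j$.
Its relation to \eqref{gm} is proved in \S\ref{sec:pde}.

Let $\G=(G(x_i;x_j))$ and $\Theta=\diag(\theta_j)$. The constraint in
\eqref{dae} reads $6\mu_j^{3/2}H_j^2-(\G^{-1}\bm H)_j=0$, and its Jacobian in
$\bm H$ is the symmetric matrix
\begin{equation}\label{J}
 J=4\Theta-\G^{-1}\,.
\end{equation}
The matrix $\G^{-1}$ is tridiagonal (cf.~\cite{iww}, \cite{kpw}). With
$d_j=x_{j+1}-x_j$, its entries are
\begin{equation}\label{tri}
 (\G^{-1})_{jj}=\coth d_{j-1}+\coth d_j\,,\qquad
 (\G^{-1})_{j,j+1}=-\csch d_j\,,
\end{equation}
where $\coth d_0$ and $\coth d_N$ are to be replaced by $\tanh(L+x_1)$ and
$\tanh(L-x_N)$. If $J$ is invertible, then $\bm H$ and $V$ are locally smooth
functions of $\bm x$. We call an equilibrium of \eqref{dae} \emph{admissible}
if $J\geq0$. We call it \emph{strictly stable} if $J>0$ and all eigenvalues
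of $DV$ have negative real part.

\subsection{A Formulation in Terms of Cells}

We extend to $N$ spikes the use of symmetry points in \cite{ww} and
\cite{kpw}. Since $|G_x|<G$, we have $|h_{\rm out}'|<h_{\rm out}$. On the
$N+1$ intervals cut out by the spikes we can therefore write
\[
 h_{\rm out}=\tfrac13\sqrt{Q_j}\,\cosh(x-\ell_j)\,,\qquad j=0,\dots,N\,,
\]
with $Q_j>0$, $\ell_0=-L$ and $\ell_N=L$. We do not assume that $\ell_j$ lies
in its interval. Put
\[
 \alpha_j=x_j-\ell_{j-1}\,,\quad \beta_j=\ell_j-x_j\,,\quad
 u_j=\tanh\alpha_j\,,\quad v_j=\tanh\beta_j\,,\quad
 s_j^-=1-u_j^2\,,\quad s_j^+=1-v_j^2\,,
\]
and $W_j=9H_j^2=\theta_j^2\mu_j^{-3}$. By the continuity and jump conditions
at $x_j$, \eqref{dae} is equivalent to
\begin{equation}\label{cell}
 Q_{j-1}=W_js_j^-\,,\qquad Q_j=W_js_j^+\,,\qquad u_j+v_j=2\theta_j\,,\qquad
 V_j=v_j-u_j-2q_j\,.
\end{equation}
In particular, an equilibrium satisfies
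\begin{equation}\label{equil}
 u_j=\theta_j-q_j\,,\qquad v_j=\theta_j+q_j\,,\qquad
 Q_{j-1}-Q_j=4W_j\theta_jq_j\,.
\end{equation}

\subsection{An Identity for the Small Eigenvalues}

Suppose that $DV\bm\xi=\omega\bm\xi$ at an equilibrium where $J$ is
invertible. Let $\zeta_j$, $\eta_j$, $\ta_j$ and $\tb_j$ be the derivatives of
$\ell_j$, $\log H_j$, $\alpha_j$ and $\beta_j$ in the complex direction
$\bm\xi$. Then $\zeta_0=\zeta_N=0$, $\ta_j=\xi_j-\zeta_{j-1}$ and
$\tb_j=\zeta_j-\xi_j$. With $\sigma_j=s_j^+\tb_j+s_j^-\ta_j$, differentiation
of \eqref{cell} gives
\begin{equation}\label{lin}
 (\omega+2q_j')\xi_j=s_j^+\tb_j-s_j^-\ta_j\,,\qquad
 \eta_j=\frac{\sigma_j}{2\theta_j}-\frac65q_j\xi_j\,,\qquad
 \eta_j-v_j\tb_j=\eta_{j+1}-u_{j+1}\ta_{j+1}\,.
\end{equation}
We multiply the last equation by $Q_j\bar\zeta_j$, sum over $1\leq j<N$, and
group the terms by spike. Dropping the index $j$, we obtain
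\[
 \sum W\Big[s^+\,\overline{(\xi+\tb)}\,(\eta-v\tb)
 -s^-\,\overline{(\xi-\ta)}\,(\eta-u\ta)\Big]=0\,.
\]
By \eqref{equil} and \eqref{lin} we have $s^+-s^-=-4\theta q$ and
$s^+v\tb-s^-u\ta=\theta(\omega+2q')\xi+q\sigma$. The square bracket is
therefore
\[
 \bar\sigma\eta-vs^+|\tb|^2-us^-|\ta|^2
 -\bar\xi\big[4\theta q\eta+\theta(\omega+2q')\xi+q\sigma\big]\,.
\]
Eliminating $\eta$ and taking real parts gives the following identity, valid
for any precursor.

\begin{prop}\label{p:id}
Each eigenpair of $DV$ satisfies
$\re\omega\,\sum_jW_j\theta_j|\xi_j|^2=-\sum_jW_jE_j$, where
\[
 E_j=v_js_j^+|\tb_j|^2+u_js_j^-|\ta_j|^2-\frac{|\sigma_j|^2}{2\theta_j}
 +\frac{21}{5}q_j\re(\bar\xi_j\sigma_j)
 +\theta_j\Big(2q_j'-\frac{24}{5}q_j^2\Big)|\xi_j|^2\,.
\]
\end{prop}

\section{Global Classification of Spike Equilibria}\label{sec:eq}

In this section $N\geq2$, $b$ is large, and
\[
 \mu=1+bx^2\,,\qquad q=\frac{5bx}{2(1+bx^2)}\,,\qquad
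 R\equiv\tfrac32\log b\,,\qquad L\geq2R\,.
\]
The letter $C$ and the symbols $O(\cdot)$ and $\asymp$ refer to absolute
constants. The symbol $o(1)$ refers to $b\to\infty$, uniformly in all other
quantities.

\subsection{The Structure of Admissible Equilibria}

Consider an admissible equilibrium. By \eqref{equil}, $\theta_j+|q_j|<1$.
Combining this with $J_{jj}\geq0$ and \eqref{tri}, we get
\begin{equation}\label{apriori}
 \tfrac14<\theta_j<1\,,\qquad |q_j|<\tfrac34\,,\qquad d_j>\tfrac14\,,\qquad
 \theta_j>\tfrac12\ \text{ if spike $j$ has two neighbors.}
\end{equation}
Since $|q|>3/4$ on $1/b\leq|x|\leq3$, each spike has either $|x_j|<1/b$ or
$|x_j|>3$. At most one is of the first kind, and we call it central.

A central spike must exist. Indeed, $2/x\leq q(x)\leq5/(2x)$ for $x\geq3$.
Hence $x_j>3$ implies
\begin{equation}\label{ubound}
 u_j=v_j-2q_j<1-4/x_j<\tanh x_j\,,
\end{equation}
so that $\ell_{j-1}>0$. Similarly, $x_j<-3$ implies $\ell_j<0$. Recall also
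that $\ell_0<0<\ell_N$. If there were no central spike and $n$ spikes were to
the left of the origin, then $\ell_n$ would be both positive and negative.

We now shift the index so that the spikes are $x_{-m}<\dots<x_0<\dots<x_k$,
with $x_0$ central, and we call $(m,k)$ the \emph{type} of the equilibrium.
As before, $\ell_j$, $Q_j$ and $d_j$ belong to the interval to the right of
$x_j$. We give the estimates for the right side, the left being its mirror
image.

If $k\geq1$, then $|h_{\rm out}'|<h_{\rm out}$ gives
$e^{x_1-x_0}\geq H_0/H_1\geq\frac14(9b/\mu_0)^{3/2}$, and so $x_1\geq R$. For
$j\geq1$ it follows from \eqref{equil}, \eqref{apriori} and \eqref{ubound}
that
\begin{equation}\label{sizes}
 v_j>u_j>\tfrac15\,,\qquad \alpha_j\leq\tfrac12\log x_j\,,\qquad
 q_j=\frac{5-o(1)}{2x_j}\,,\qquad W_j\asymp b^{-3}x_j^{-6}\,,\qquad
 W_0\asymp1\,.
\end{equation}
Also $\beta_0>0$, since $\ell_0$ is either $x_1-\alpha_1$ or $L$. Thus all
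$\alpha_j$ and $\beta_j$ are positive. Summing \eqref{equil}, and using
$d_j=\beta_j+\alpha_{j+1}$ with \eqref{cell}, we find
\begin{align}
 Q_j&=W_k\sech^2(L-x_k)+4\sum_{i=j+1}^kW_i\theta_iq_i\,,
 &&0\leq j\leq k\,,\label{Q}\\
 d_j&=\log\frac{\sqrt{W_jW_{j+1}}}{Q_j}+O(1)\,,&&0\leq j<k\,.\label{gap}
\end{align}
Keeping only the term $i=j+1$ in \eqref{Q} gives $x_1\leq R+4\log x_1+C$, and
$d_j\leq4\log x_{j+1}+C$ for $j\geq1$. Therefore
\begin{equation}\label{ratio}
 x_1=(1+o(1))R\,,\qquad x_{j+1}=(1+o(1))x_j\quad(1\leq j<k)\,.
\end{equation}

Next, suppose that $r\geq R$ and $x_k>3r/2$. By \eqref{ratio}, the spikes in
the window $[r,3r/2]$ span a length of at least $r/3$. Let there be $n$ gaps
between them. For the $i$-th of these gaps from the right, \eqref{Q} gives
$Q_j\geq i\,b^{-3}r^{-7}/C$, and then \eqref{gap} gives $d_j\leq\log(Cr/i)$.
Summing over $i$, we get $r/3\leq n\log(eCr/n)$. Since $t\log(eC/t)\to0$ as
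$t\to0$, the ratio $n/r$ is bounded below. We have shown the following.

\begin{prop}\label{p:window}
An admissible equilibrium has exactly one central spike, and all its other
spikes satisfy $|x_j|\geq R$. There is an absolute constant $\delta_0>0$ such
that, whenever $r\geq R$ and $x_k>3r/2$, the interval $[r,3r/2]$ contains at
least $\delta_0r$ spikes.
\end{prop}

\subsection{An Upper Bound on the Number of Spikes}

Proposition~\ref{p:window} prevents $Q_j$ from decaying faster than
$x_j^{-6}$ along a long chain. We now show that admissibility forces a
slightly faster decay.

For $1\leq j<k$, \eqref{apriori} gives $u_j\geq\frac12-o(1)$, that is,
$2\alpha_j\geq\log3-o(1)$. Hence
\[
 \frac{\sinh2\alpha_j}{2\alpha_j}\geq\frac{4}{3\log3}-o(1)>1.21\,.
\]
We claim that
\begin{equation}\label{decay}
 \log\frac{Q_{j-1}}{Q_j}=\int_{\alpha_j}^{\beta_j}2\tanh z\,dz
 \geq6.04\,\frac{\alpha_j+\beta_j}{x_j}\,.
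\end{equation}
Since $2\tanh z=\sinh 2z\,\sech^2z$, the integral is at least
\[
 (v_j-u_j)\sinh2\alpha_j\geq(6.05-o(1))\,\frac{2\alpha_j}{x_j}\,.
\]
This proves \eqref{decay} when $\beta_j\leq1.001\alpha_j$. Otherwise the
integral is at least
$\frac25(\beta_j-\alpha_j)\geq(\alpha_j+\beta_j)/C$, and \eqref{decay} holds
because $x_j\geq R$ is large.

Now $\ell_j-\ell_{j-1}=\alpha_j+\beta_j$, and $\ell_{j-1}=(1-o(1))x_j$ by
\eqref{sizes}. So \eqref{decay} shows that $Q_j\ell_j^{6.03}$ is
nonincreasing on $0\leq j<k$. On this range,
\[
 Q_j\ell_j^{6.03}\leq Q_0\ell_0^{6.03}\leq W_1x_1^{6.03}
 \leq Cb^{-3}R^{0.03}\,.
\]
If $x_k\geq2R$, take $r=x_k/2$ and let $x_{j+1}$ be the first spike in
$[r,3r/2]$. Proposition~\ref{p:window} and \eqref{Q} give
$Q_j\ell_j^{6.03}\geq b^{-3}r^{0.03}/C$. Hence $x_k\leq CR$ in all cases.
Since every gap exceeds $1/4$, we conclude as follows.

\begin{prop}\label{p:upper}
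Every admissible equilibrium has $N\leq C\log b$.
\end{prop}

\subsection{Existence and Uniqueness for Each Type}

Fix $m,k\leq\delta R$, where $\delta<\delta_0$ is a small absolute constant.
The constants $C$ below do not depend on $\delta$, and $b$ is taken large
after $\delta$ has been chosen. By Proposition~\ref{p:window} with $r=R$,
every admissible equilibrium of type $(m,k)$ lies in the convex set
\[
 \mathcal B=\Big\{(\bm x,\bm\theta):\ |x_0|\leq\tfrac1b\,,\quad
 R\leq\operatorname{sign}(j)\,x_j\leq\tfrac32R\ \ (j\neq0)\,,\quad
 \tfrac14\leq\theta_j\leq1\Big\}\,.
\]
We use as norm the maximum of $b|x_0|$, of $|x_j|/R$ for $j\neq0$, and of
$|\theta_j|$.

We define a map on $\mathcal B$. Given a point, put
$W_j=\theta_j^2\mu_j^{-3}$, define $Q_j$ by \eqref{Q} and its mirror image,
and set $s_j^-=Q_{j-1}/W_j$ and $s_j^+=Q_j/W_j$. Since
$\sech^2(L-x_k)\leq4e^{-R}$, we have
\begin{equation}\label{Qsize}
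 Q_j\asymp(k-j)\,b^{-3}R^{-7}\quad(0\leq j<k)\,,\qquad
 0<s_j^\pm\leq C\delta\quad\text{for all }j\,.
\end{equation}
Define $\alpha_j,\beta_j>0$ by $\sech^2\alpha_j=s_j^-$ and
$\sech^2\beta_j=s_j^+$, and let $u_j$ and $v_j$ be their hyperbolic tangents.
The image $(\bm x^*,\bm\theta^*)$ is given by
\[
 2\theta_j^*=u_j+v_j\,,\qquad 2q(x_0^*)=v_0-u_0\,,\qquad
 x_{j+1}^*-x_j^*=\beta_j+\alpha_{j+1}\,.
\]
The second equation has a unique solution with $|x_0^*|<1/b$, because
$q(0)=0$ and $q'\geq2b$ on that interval. By \eqref{cell} and \eqref{equil},
every fixed point is an equilibrium of type $(m,k)$, and every admissible
equilibrium of this type is a fixed point.

The map sends $\mathcal B$ into itself. First, $1-C\delta\leq\theta_j^*<1$.
Second, the calculation leading to \eqref{gap}, together with \eqref{Qsize},
gives
\begin{equation}\label{loc}
 x_1^*=R+\log\frac{R^4}{k}+O(1)\,,\qquad
 0<x_{j+1}^*-x_j^*=\log\frac{R}{k-j}+O(1)\quad(1\leq j<k)\,.
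\end{equation}
These gaps add up to at most
$k\log(CR/k)\leq\delta R\log(C/\delta)<R/4$.

The map is also a contraction. In a direction of unit norm, the derivatives
of $\log W_j$, $\log\theta_j$ and, for $j\neq0$, $\log|q_j|$ are $O(1)$. The
derivative of $s_k^+=\sech^2(L-x_k)$ is $O(Re^{-R})$. All terms in \eqref{Q}
are positive, so $\log Q_j$ has derivative $O(1)$ for $-m\leq j<k$. For these
$j$ the same is then true of $\log s_j^+$ and $\log s_{j+1}^-$, and hence of
$\beta_j$ and $\alpha_{j+1}$. By \eqref{Qsize}, all $u_j$ and $v_j$ have
derivative $O(\delta)$, and so do $\theta_j^*$ and $bx_0^*$. Finally,
$x_j^*-x_0^*$ is a sum of at most $\delta R$ gaps, so $x_j^*/R$ has
derivative $O(\delta)$. For small $\delta$ there is thus exactly one fixed
point.

\subsection{Stability of These Equilibria}

At the fixed point, $\theta_j=1-O(\delta)$, $e^{-d_j}\leq C\delta$ and
$L-|x_j|\geq R/2$. By \eqref{tri}, $J=2I+O(\delta)$ in operator norm, so
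$J>0$.

The precursor tends to destabilize the small spikes, since $q_j'<0$ for
$j\neq0$. We control this effect with Proposition~\ref{p:id}. Put
$e_j=s_j^+|\tb_j|^2+s_j^-|\ta_j|^2$. Then
\[
 |\sigma_j|^2\leq(s_j^++s_j^-)e_j\leq C\delta e_j\,,\qquad
 \tfrac{21}{5}|q_j\xi_j\sigma_j|\leq|\sigma_j|^2+5q_j^2|\xi_j|^2\,.
\]
For $j\neq0$ we have $q_j^2+|q_j'|\leq CR^{-2}$, while $|q_0|<1$ and
$q_0'\geq2b$. Hence
\[
 E_j\geq\tfrac12e_j-CR^{-2}|\xi_j|^2\quad(j\neq0)\,,\qquad
 E_0\geq\tfrac12e_0+b|\xi_0|^2\,.
\]
Since $\tb_j+\ta_{j+1}=\xi_{j+1}-\xi_j$, we obtain from \eqref{cell} that
\[
 \sum_jW_je_j\geq\tfrac12\mathcal D\,,\qquad
 \mathcal D\equiv\sum_{j=-m}^{k-1}Q_j|\xi_{j+1}-\xi_j|^2\,.
\]
The Cauchy-Schwarz inequality gives the Hardy-type bound
\[
 \sum_{i=1}^k|\xi_i|^2\leq2k|\xi_0|^2
 +2k\sum_{j=0}^{k-1}(k-j)|\xi_{j+1}-\xi_j|^2\,,
\]
whose weights $k-j$ match those in \eqref{Qsize}. As $k\leq\delta R$, this
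bound and its mirror image yield
\[
 R^{-2}\sum_{j\neq0}W_j|\xi_j|^2\leq C|\xi_0|^2+C\delta\mathcal D\,.
\]
Altogether, for $\bm\xi\neq0$,
\[
 \sum_jW_jE_j\geq\big(\tfrac14-C\delta\big)\mathcal D+(bW_0-C)|\xi_0|^2>0\,,
\]
and so $\re\omega<0$. The last two subsections prove the following result.

\begin{prop}\label{p:class}
There is an absolute constant $\delta>0$ such that, for large $b$ and
$m,k\leq\delta R$, there is exactly one admissible equilibrium of type
$(m,k)$. It is strictly stable. Its locations satisfy \eqref{loc} and
$|x_j|\leq3R/2$. Its heights satisfy $H_0\asymp1$, and
$H_j\asymp b^{-3/2}R^{-3}$ for $j\neq0$.
\end{prop}

\section{NLEP Stability Analysis}\label{sec:nlep}

We return to a general precursor and let $(\bm x,\bm H)$ satisfy the
constraint in \eqref{dae}. Let $G_\lam$ be the Neumann Green's function of
$1+\tau\lam-\partial_x^2$, and put $\G_\lam=(G_\lam(x_i;x_j))$ and
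$L_0=\partial_y^2-1+2w$. The vector-valued NLEP of \cite{kpw} can be written
as
\begin{equation}\label{nlep}
 L_0\Phi_j-\mu_j\Psi_jw^2=\frac{\lam}{\mu_j}\Phi_j\,,\qquad
 \bm\Psi=\G_\lam\bm S\,,\qquad S_j=2\sqrt{\mu_j}\,H_j\int w\Phi_j\,dy\,,
\end{equation}
with $\Phi_j\in H^2(\mathbb R)$. The spectrum of the P\"oschl-Teller operator
$L_0$ consists of $(-\infty,-1]$ and the simple eigenvalues $5/4$, $0$ and
$-3/4$. The eigenfunction for $0$ is $w'$, and the other two are even. Odd
functions do not see the nonlocal term, so in this section the $\Phi_j$ are
even. We will use the standard identities
\[
 L_0w=w^2\,,\qquad L_0f=w\ \text{ for }f=w+\tfrac12yw'\,,
\]
\[
 \int w^2=6\,,\qquad\int w^3=\tfrac{36}{5}\,,\qquad
 \int w^4=\tfrac{324}{35}\,,\qquad\int wf=\tfrac92\,.
\]

\subsection{The Response of a Single Spike}

Scalar NLEPs are commonly studied through a spectral representation of the
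resolvent of $L_0$ (see \cite{ckw}). We instead compress $L_0$ to the
complement of $w$. This gives inequalities that can be summed over spikes
with different $\mu_j$.

Let $P$ be the orthogonal projection onto the even functions orthogonal to
$w$, and let $K=-PL_0P$ on this space. A classical argument
(cf.~\cite{wein}) shows that $K$ is positive definite. Indeed,
$\langle f,L_0f\rangle>0$, and $\langle\Phi,L_0f\rangle=0$ for $\Phi\perp w$.
As $L_0$ has only one positive eigenvalue, $K\geq0$. If $K\Phi=0$, then
$\Phi$ is a multiple of $f$ orthogonal to $w$, and so vanishes. Finally, the
essential spectrum of $K$ is $[1,\infty)$.

For $\re z\geq0$, consider $(L_0-z)\Phi=\gamma w^2$ with
$\Phi=cw+\Phi^\perp$ and $\Phi^\perp\perp w$. Applying $P$, and then testing
with $w$, we find that this equation is equivalent to
\[
 \Phi^\perp=(c-\gamma)(K+z)^{-1}Pw^2\,,\qquad(c-\gamma)\,p(z)=zc\,,
\]
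where
\[
 p(z)=\frac65+\frac16\int Pw^2\,(K+z)^{-1}Pw^2\,dy
 =\frac65+\int\frac{d\pi(t)}{t+z}\,.
\]
By the spectral theorem, $\pi$ is a positive measure on $t>0$ of mass
$\frac{54}{35}-\frac{36}{25}=\frac{18}{175}$. The same two projections of
$L_0f=w$, with $f=\frac34w+f^\perp$, give $p(0)=4/3$.

For $\re z\geq0$, the number $t/(t+z)$ lies in the closed disk with diameter
$[0,1]$. By convexity, $p(z)$ lies in the disk with diameter $[6/5,4/3]$, and
so $1/p(z)$ lies in the disk with diameter $[3/4,5/6]$. Thus for each $c$
there is exactly one solution $(\Phi,\gamma)$, and
\begin{equation}\label{g}
 \gamma=c\,g(z)\,,\qquad g(z)\equiv1-\frac{z}{p(z)}\,.
\end{equation}
If $\im z>0$, then $0\leq-\im z\,\im p\leq\frac{18}{175}$. Since
$|p|\geq6/5$, this gives $0\leq\im z\,\im(1/p)\leq\frac1{14}$. Together with
$\re(1/p)\geq3/4$, we obtain
\begin{equation}\label{gbound}
 -\im g(z)\geq\tfrac34\im z\,,\qquad\re g(z)\leq\tfrac{15}{14}\,,\qquad
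 \text{for }\re z\geq0\,,\ \im z>0\,.
\end{equation}
On the real half-line $z\geq0$ the function $p$ decreases. Hence $g(0)=1$ and
$g'\leq-3/4$ there.

\subsection{Counting the Unstable Eigenvalues}

In \eqref{nlep}, the coefficient of $w$ in $\Phi_j$ is
$\mu_jS_j/(4\theta_j)$. By \eqref{g}, for $\re\lam\geq0$ the solutions of the
NLEP correspond one-to-one to the null vectors $\bm S$ of
\[
 M(\lam)=\G_\lam-\diag\Big(\frac{g(\lam/\mu_j)}{4\theta_j}\Big)\,.
\]
With $Y=4\Theta^{1/2}\G\Theta^{1/2}>0$, the matrices $M(0)$ and $J$ are
congruent to $Y-I$ and $I-Y^{-1}$, so they have the same inertia. For real
$\lam\geq0$ the matrix $M(\lam)$ is real symmetric, and it is positive
definite for large $\lam$. A negative eigenvalue of $J$ therefore produces a
positive eigenvalue of the NLEP, for any $\tau\geq0$.

Now assume that $\tau\max_j\mu_j<7/10$. Let $M(\lam)\bm S=0$ with
$\bm S\neq0$ and $\re\lam\geq0$, and put $\rho_j=|S_j|^2/(4\theta_j)$. We
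expand $G_\lam$ in the Neumann eigenfunctions $\psi_n$ of $1-\partial_x^2$,
whose eigenvalues satisfy $\nu_n\geq1$. This gives
\begin{equation}\label{balance}
 \sum_n\frac{\big|\sum_jS_j\psi_n(x_j)\big|^2}{\nu_n+\tau\lam}
 =\sum_j\rho_j\,g(\lam/\mu_j)\,.
\end{equation}
If $\im\lam>0$, each term $X$ on the left satisfies
$-\im X\leq\tau\im\lam\,\re X$. The right side then satisfies the same
inequality, and \eqref{gbound} yields
\[
 \frac34\sum_j\frac{\rho_j}{\mu_j}\leq\frac{15}{14}\,\tau\sum_j\rho_j\,.
\]
This contradicts the assumption on $\tau$. The case $\im\lam<0$ is conjugate,
so $\lam$ is real.

For real $\lam\geq0$, the same expansion gives
$-\partial_\lam\G_\lam\leq\tau\G_\lam$. By \eqref{balance} and $g\leq1$, a
real null vector satisfies
\[
 \bm S^TM'(\lam)\bm S\geq\sum_j\rho_j\Big(\frac{3}{4\mu_j}-\tau\Big)>0\,.
\]
Hence the analytic eigenvalue branches of $M(\lam)$ have positive slope
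wherever they vanish. A branch has exactly one zero in $\lam>0$ if it is
negative at $\lam=0$, and none otherwise. This proves our NLEP result.

\begin{prop}\label{p:nlep}
Let $N$ and $\mu>0$ be arbitrary, and let $0\leq\tau\max_j\mu_j<7/10$. On
even functions, all eigenvalues of \eqref{nlep} in $\re\lam\geq0$ are real.
Counted with geometric multiplicity, the number of positive ones equals the
number of negative eigenvalues of $J$. In particular, there is no eigenvalue
in $\re\lam\geq0$ if and only if $J>0$. If $J$ has a negative eigenvalue,
then \eqref{nlep} has a positive eigenvalue for every $\tau\geq0$.
\end{prop}

For $N=2$, the eigenvalues of $(2\Theta)^{-1}\G^{-1}$ are the numbers
$\kappa_1=1$ and $\kappa_2$ of \cite{kpw}. The proposition gives stability
for $\kappa_2<2$ and a single unstable eigenvalue for $\kappa_2>2$, as was
observed numerically there for $\tau=0$.

\begin{remark}
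The discussion in \cite{kpw} also proposes the problem
$L_0\bm\Phi-\frac16w^2\Lambda\int w\bm\Phi=\lam\,\mathcal C\bm\Phi$, with
$\Lambda$ diagonal and $\mathcal C$ any matrix with positive eigenvalues. For
the matrices that come from \eqref{gm} with $\tau=0$, our criterion is
$\Lambda>I$. It does not extend to arbitrary $\mathcal C$. Take
\[
 \mathcal C^{-1}=\begin{pmatrix}-1&-2\\3&4\end{pmatrix}\,,\qquad
 \Lambda=I+t\diag(5,1)\,,
\]
where $\mathcal C^{-1}$ has eigenvalues $1$ and $2$. By \eqref{g}, the
characteristic equation is $\det(\Lambda-g(\lam\mathcal C))=0$. With
$\lam=tz$ and $t\to0^+$, it reduces to
$\det(\diag(5,1)+\frac34z\,\mathcal C)=0$, whose roots have sum $4/3$. So
there is an unstable eigenvalue for small $t>0$.
\end{remark}

\section{Validation for the Full PDE}\label{sec:pde}

We now connect \eqref{dae} and \eqref{nlep} with \eqref{gm} by a
Lyapunov-Schmidt reduction. The method is standard, and was applied to
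precursors in \cite{wwp}. We give a proof that covers the coupled NLEP and
our range of $\tau$. In this section $\mu$, $L$, $N$ and $\tau$ are fixed,
and order symbols refer to $\eps\to0$.

Steady-states correspond to zeros of
\[
 \F(a)=a_{yy}-\mu a+\frac{a^2}{h[a]}\,,\qquad
 h[a](x)=\int G(x;\eps y)\,a(y)^2\,dy\,,
\]
viewed as a map from $H^2$, with Neumann conditions, to $L^2$. The kernel $G$
is bounded above and below. Hence the derivatives of $\F$ of each order are
bounded, uniformly in $\eps$, on a ball of fixed small radius about the sum
in \eqref{conc}. Eliminating the inhibitor, we see that $\lam$ with
$\re\lam\geq0$ is an eigenvalue exactly when
\[
 \T(\lam)\phi=\phi_{yy}-(\mu+\lam)\phi+\frac{2a}{h}\phi
 -\frac{2a^2}{h^2}\int G_\lam(x;\eps y')\,a\phi\,dy'\,,\qquad h=h[a]\,,
\]
has a kernel. Note that $\T(0)=\F'(a)$.

Let $A_j$ be the profile
$\mu_jH_jw(\sqrt{\mu_j}(y-x_j/\eps))$ multiplied by a fixed smooth even
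cutoff in $x-x_j$, of small support and equal to one near zero. Put
$A=\sum_jA_j$ and $Z_j=-\partial_yA_j$.

\subsection{Uniform Invertibility}

Let $a$ be any functions satisfying \eqref{conc}, with a limit that satisfies
the constraint in \eqref{dae}, and center the $Z_j$ at $x_j^\eps$. We claim
the following for small $\eps$.
\begin{enumerate}
\item[(I)] The inverse $\T(\lam)^{-1}$ is uniformly bounded on each compact
subset of $\{\re\lam\geq0,\ \lam\neq0\}$ on which $M(\lam)$ is invertible.
\item[(II)] If $J$ is invertible, there is $r_0>0$ such that the map
\[
 (\phi,\bm c)\mapsto\Big(\T(\lam)\phi-\sum_jc_jZ_j\,,\
 (\langle\phi,Z_j\rangle)_j\Big)
\]
has a uniformly bounded inverse for $|\lam|\leq r_0$.
\end{enumerate}
Since $\T(\lam)-\T(0)=O(|\lam|)$, it suffices to prove (II) at $\lam=0$. Both
maps are Fredholm of index zero. If a claim fails, there is therefore a
sequence with $\|\phi\|_{H^2}+|\bm c|=1$ whose images tend to zero, where
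$\bm c=0$ in case (I).

Along a subsequence, $\lam$ and $\bm c$ converge, and the translates of
$\phi$ to each spike converge weakly in $H^2$ and locally uniformly. After
rescaling by $\sqrt{\mu_j}$, the limits solve \eqref{nlep} with a forcing
proportional to $c_jw'$. Their even parts vanish because $M(\lam)$ is
invertible. In case (I) the odd parts vanish because $L_0\leq0$ on odd
functions. In case (II), testing with $w'$ gives $c_j=0$, and the
orthogonality conditions then remove the odd parts. Thus the terms of
$\T(\lam)\phi$ that contain $a$ tend to zero in $L^2$, and so does
$\phi_{yy}-(\mu+\lam)\phi$. This forces $\|\phi\|_{H^2}\to0$, a
contradiction.

\subsection{Necessary Conditions}

Consider $N$-spike steady-states with limit $(\bm x,\bm H)$. Then
$h\to h_{\rm out}$ uniformly, and the limit of the activator equation at each
spike gives $h_{\rm out}(x_j)=H_j$. Away from the spikes $a/h\to0$ uniformly,
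so $a$ and $a_x$ are exponentially small there by comparison. We multiply the
activator equation by $a_x$ and integrate over a fixed small $x$-interval
about $x_j$, to get
\[
 \int\Big(\frac{\mu'}{2}a^2+\frac{h_x}{3h^2}a^3\Big)dy\to0\,.
\]
At $x=x_j^\eps+\eps z$, the bounded function $h_x$ tends to
$\langle h_{\rm out}'\rangle_j$ plus an odd function of $z$. Also, up to
exponentially small errors,
\begin{equation}\label{ints}
 \int A_j^2\,dy=\frac{5}{\mu_j}\int Z_j^2\,dy\,,\qquad
 \int A_j^3\,dy=6H_j\int Z_j^2\,dy\,.
\end{equation}
It follows that $V_j=0$, so the limit is an equilibrium of \eqref{dae}.

Suppose that $J$ has a negative eigenvalue. Then $\det M$ has an isolated
zero $\lam_0>0$, and (I) holds on a small circle about it. If there were no
eigenvalue inside this circle along a subsequence, the maximum principle
would bound $\T(\lam_0)^{-1}$ uniformly. But cutting off an NLEP
eigenfunction gives functions $\phi$ of unit norm with
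$\T(\lam_0)\phi\to0$. The steady-states are therefore unstable.

\subsection{Construction of the Steady-State}

Let $(\bm x^0,\bm H^0)$ be a strictly stable equilibrium. For $\bm x$ in a
small fixed ball about $\bm x^0$, we form $A$ with $\bm H=\bm H(\bm x)$. Since
$G+\frac12|x-x'|$ is of class $C^2$, at $x=x_j+\eps z$ we have
\[
 h[A]=H_j+\eps\langle h_{\rm out}'\rangle_j\,z+\eps\,(\text{even in }z)
 +O\big(\eps^2(1+z^2)\big)\,.
\]
Hence $\F(A)=O(\eps)$. Up to $O(\eps^2)$, its odd part near $x_j$ is
\[
 -\eps z\Big[\mu'(x_j)A_j+\langle h_{\rm out}'\rangle_j\,A_j^2/H_j^2\Big]\,.
\]
The bound (II) is uniform in $\bm x$, because it holds along every convergent
sequence of centers. By the contraction principle, the problem
\begin{equation}\label{ls}
 \F(A+\phi)=\sum_jc_jZ_j\,,\qquad\langle\phi,Z_j\rangle=0\,,
\end{equation}
has a solution $(\phi,\bm c)=O(\eps)$, which is unique in a ball of fixed
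radius. The adjoint satisfies $\F'(A)^*Z_j=O(\eps)$, since $L_0w'=0$ and
$\int A_j^2Z_j=0$. Testing \eqref{ls} with $Z_j$ and using \eqref{ints}, we
obtain
\begin{equation}\label{c0}
 \bm c(\bm x)=\eps V(\bm x)+O(\eps^2)\,.
\end{equation}

To differentiate this estimate, we pull \eqref{ls} back by the diffeomorphism
\[
 x\mapsto x+\sum_j(x_j-x_j^0)\chi_j(x)\,.
\]
Here the $\chi_j$ are smooth, with disjoint supports in $|x|<L$, and
$\chi_j=1$ near the support of the cutoff centered at $x_j^0$. In the new
variable the spikes have fixed centers. All coefficients then have
$\bm x$-derivatives of every order bounded independently of $\eps$. This
includes the kernel $G$, since the diffeomorphism preserves the order of
points. By the implicit function theorem, the same is true of $\bm c$ and of
the pull-back of $a_{\bm x}\equiv A+\phi$. Interpolation between \eqref{c0}
and the $C^3$ bound gives
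\begin{equation}\label{c1}
 D\bm c=\eps DV+O(\eps^{4/3})\,.
\end{equation}
Undoing the pull-back also shows that
$\phi_j\equiv\eps\,\partial_{x_j}a_{\bm x}=Z_j+O(\eps)$ in $L^2$.

Thus $\bm c/\eps\to V$ in $C^1$. As $DV$ is invertible, $\bm c$ has exactly
one zero in a fixed neighborhood of $\bm x^0$, and this zero tends to
$\bm x^0$. It gives a steady-state, which is positive by the maximum principle
because $-a_{yy}+\mu a=a^2/h$.

Conversely, take any steady-states with limit $(\bm x^0,\bm H^0)$. Since
$\eps\,\partial_{x_j}A=Z_j+O(\eps)$, we can move their centers by $o(\eps)$
so that $a-A$ is orthogonal to every $Z_j$. They then solve \eqref{ls} with
$\bm c=0$ and $\phi=o(1)$. For small $\eps$ they therefore coincide with the
steady-state just constructed.

\subsection{Linear Stability}

Assume in addition that $\tau\max_j\mu_j<7/10$. On $\re\lam\geq0$ the kernel
$G_\lam$ is uniformly bounded, so $\T(\lam)$ is a uniformly bounded
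perturbation of $\partial_y^2-\mu-\lam$ on $L^2$. Eigenvalues in this
half-plane therefore lie in a fixed bounded set. By Proposition~\ref{p:nlep}
and (I), for small $\eps$ they satisfy $|\lam|\leq r_0$.

Differentiating \eqref{ls} at the zero of $\bm c$ and using \eqref{c1}, we
get
\[
 \T(0)\phi_j=\eps^2\sum_i\big(\partial_{x_j}V_i+o(1)\big)Z_i\,.
\]
For $|\lam|\leq r_0$ the kernel $G_\lam-G$ is $O(|\lam|)$ in the Lipschitz
norm, while $a\phi_j=-\frac12(A_j^2)_y+O(\eps)$ in $L^1$. Hence
$(\T(\lam)-\T(0))\phi_j=-\lam Z_j+O(\eps|\lam|)$.

Write an element of the kernel of $\T(\lam)$ as
$\sum_j\xi_j\phi_j+\phi^\perp$, with $\phi^\perp$ orthogonal to every $Z_j$.
Then
\[
 \T(\lam)\phi^\perp+\sum_i\big((\eps^2DV-\lam)\bm\xi\big)_iZ_i
 =o(\eps^2+|\lam|)\,|\bm\xi|\,,
\]
and (II) gives
\[
 \|\phi^\perp\|_{H^2}+|(\eps^2DV-\lam)\bm\xi|=o(\eps^2+|\lam|)\,|\bm\xi|\,.
\]
The spectrum of $DV$ lies in the open left half-plane. For $\re\lam\geq0$,
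the second term on the left is therefore at least a fixed multiple of
$(\eps^2+|\lam|)|\bm\xi|$. So $\bm\xi=0$ and $\phi^\perp=0$. We collect the
results of this section.

\begin{prop}\label{p:pde}
Let $\mu>0$ be smooth. The limit of any $N$-spike steady-states is an
equilibrium of \eqref{dae}. If it is not admissible, the steady-states are
unstable for small $\eps$. Each strictly stable equilibrium is the limit of
steady-states that exist and are unique for small $\eps$. These are stable
if $\tau\max_j\mu_j<7/10$.
\end{prop}

\begin{proof}[Proof of Theorem~\ref{main}]
Take $c_*=\delta$. The equilibria of Proposition~\ref{p:class} have
$|x_j|\leq\frac94\log b$, so that
\[
 \tau\max_j\mu_j\leq\frac{81}{128}+\frac{1}{8b\log^2b}<\frac{7}{10}\,.
\]
Proposition~\ref{p:pde} then gives the stable steady-states in (i).
Reflection exchanges the types $(m,k)$ and $(k,m)$, so by uniqueness the
solution is even exactly when $m=k$. If $N\leq c_*\log b$,
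Propositions~\ref{p:window} and~\ref{p:class} show that there are no other
admissible equilibria. If $N>C_*\log b$, Proposition~\ref{p:upper} shows that
there are none at all. Parts (ii) and (iii) now follow from
Proposition~\ref{p:pde}.
\end{proof}

\section{Discussion}\label{sec:disc}

For the precursor $1+bx^2$ with $b$ large, the stable asymmetric two-spike
patterns of \cite{kpw} are the first members of a family that contains every
number of spikes up to order $\log b$. The central spike is pinned so firmly
that the two sides of the domain almost decouple. Each side holds a chain of
small spikes, pushed inward by the precursor and outward by the inhibitor.
Propositions~\ref{p:id}, \ref{p:nlep} and~\ref{p:pde} hold for any smooth
positive precursor. In particular, along the branches computed in \cite{kpw}
the NLEP is settled by the sign of $2-\kappa_2$.

Several questions remain. We have not evaluated $b_*$, $c_*$ or $C_*$, and we
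do not know whether the largest stable $N$, divided by $\log b$, has a limit.
Our count concerns separated interior spikes in the sense of \eqref{conc},
and does not include boundary spikes. We have also not followed the branches
down to moderate $b$, where the pitchfork bifurcation of \cite{kpw} occurs.
It would be interesting to learn how the $N$ stable branches connect to the
symmetric one there.

\end{document}
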